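\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Nu}{{\rm Nu}}
\newcommand{\Rea}{{\rm Re}\,}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Subcritical onset of annular electroconvection at small radius ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the Landau cubic coefficient $g$ of annular electroconvection in the limit of small radius ratio $\alpha$. The electrostatics is fully nonlocal and no modes are truncated. Earlier numerical work at larger $\alpha$ found $g>0$ and a sequence of codimension-two points, and left open whether the bifurcation turns subcritical as $\alpha$ decreases. We prove that it does. With $L=\ln(1/\alpha)$, the stationary threshold exceeds $\mu_*L^2/4$ for every $\alpha$, where $\mu_*\approx9.11$ is the maximum of an explicit expression in Gamma functions. This bound is asymptotically sharp as $\alpha\to0$. For small $\alpha$ the critical mode is $m=2$ and there are no further codimension-two points. The convecting branch bifurcates backward at nearly constant current, and $g=-2+O(L^{-2})$ for every fixed value of the Prandtl-like number $\cP$.
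\end{abstract}

\maketitle

\section{Introduction}

The first question about a pattern-forming instability, once its threshold is known, is whether the pattern grows continuously or appears with a jump. The answer is contained in the sign of the cubic coefficient $g$ of the Landau amplitude equation \cite{CH}. Symmetry fixes the form of that equation but says nothing about this sign, which usually has to be computed numerically, one geometry at a time.

Electroconvection in a suspended annular film is a good setting for such calculations. The flow is two dimensional, there are no side walls, and the amplitude can be read from the electric current. The main difficulty is that the surface charge depends nonlocally on the potential. As a result the linear problem is not self-adjoint, and the argument that gives $g>0$ for Rayleigh-B\'enard rolls is unavailable.

In this paper we find $g$ for the full nonlocal model when the inner electrode is small. Section~\ref{previous} reviews what is known. In Section~\ref{formalism} we rewrite the equations at fixed current and state our theorem. Section~\ref{discussion} describes its consequences and limitations, and Section~\ref{conclusion} concludes. The proof is in the Appendix.

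\subsection{\label{previous}Previous experimental and theoretical results}

A film is characterized by its radius ratio $\alpha$, a Prandtl-like number $\cP$, and a control parameter $\cR$ proportional to the square of the voltage. The Nusselt number $\Nu$ is the total current divided by the conduction current at the same voltage. Experiments \cite{PRE01} take $\Nu-1$ as the squared amplitude, so that along the steady branch
\begin{equation}\label{gdef}
g=\lim_{\Nu\to1}\frac{\epsilon}{\Nu-1},\qquad \epsilon=\frac{\cR}{\cR_c}-1 .
\end{equation}
They found $g>0$ at five radius ratios between $0.47$ and $0.80$, and $g=-0.74\pm0.23$ at $\alpha=0.33$.

The annular model and its linear stability analysis are due to Daya, Deyirmenjian and Morris \cite{POF}. The work closest to ours is that of Deyirmenjian, Daya and Morris \cite{DDM}, who computed $g$ for $0.6\le\alpha\le0.8$ with a local approximation to the electrostatics and a truncated expansion. They obtained positive values, with jumps at the codimension-two (CoD2) points where the critical mode number changes. They also suggested that the transition might be subcritical at small $\alpha$, beyond the range of their calculation.

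Direct simulations by Tsai {\it et al.} \cite{Tsai} later found a supercritical bifurcation over a broad range of parameters. Bonito and Wei \cite{BW} computed thresholds down to $\alpha=0.1$. Langford and Rusu \cite{LR} classified possible bifurcations by symmetry, and Constantin {\it et al.} \cite{CEIV} proved global regularity for a related model with different electrodes. We know of no earlier analytic determination of the sign of $g$ for the annular film, and of no demonstration that the unsheared model has a subcritical bifurcation.

\section{\label{formalism}Mathematical Formalism}

We measure lengths in units of the outer radius, so the film is $\Omega=\{\alpha<r<1\}$. The steady equations of Refs.~\cite{POF,DDM} for the velocity ${\bf u}$, potential $\Psi$ and surface charge $q$ are
\begin{equation}\label{model}
\frac{{\bf u}\cdot\nabla{\bf u}}{(1-\alpha)\cP}=-\nabla p+\nabla^2{\bf u}-\cR\,q\nabla\Psi,\qquad
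\nabla\cdot{\bf u}=0,\qquad {\bf u}\cdot\nabla q=\nabla^2\Psi,\qquad q=2\Lambda\Psi .
\end{equation}
The velocity vanishes on $\partial\Omega$, while $\Psi=1$ for $r\le\alpha$ and $\Psi=0$ for $r\ge1$. The operator $\Lambda=(-\nabla^2)^{1/2}$ acts on the whole plane and exactly represents the three-dimensional Laplace problem outside the film. Solutions are understood weakly, with ${\bf u},\Psi\in H^1$.

Put $x=\ln r$, $L=\ln(1/\alpha)$ and $J=(-L,0)$. We normalize the potential by the current rather than by the voltage:
\begin{equation}\label{scale}
\Psi=\frac{\Nu}{L}\,\Phi,\qquad {\bf U}=2{\bf u},\qquad \mu=\frac{4\cR\,\Nu^2}{L^2},\qquad \omega=\frac1{2(1-\alpha)\cP}.
\end{equation}
Thus $\mu$ is proportional to the square of the current. After redefining $p$, the equations become
\begin{equation}\label{scaled}
\omega\,{\bf U}\cdot\nabla{\bf U}=-\nabla p+\nabla^2{\bf U}-\mu\,\Lambda\Phi\,\nabla\Phi,\qquad {\bf U}\cdot\nabla\Lambda\Phi=\nabla^2\Phi .
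\end{equation}
The conducting state is ${\bf U}=0$, $\Phi=\Phi_0$, where $\Phi_0=-x$ on $J$ and $\Phi_0$ is constant on each electrode. In general we write $\Phi=\Phi_0+Y(x)+\psi$. Here $\psi$ has zero angular mean and vanishes on the electrodes, and $Y$ is constant on each electrode with $Y(0)=0$. In these units every circle carries the same current as in the conducting state. With an overbar for the angular mean, this gives
\begin{equation}\label{mean}
Y'=\overline{U_r\,r\Lambda\psi},\qquad Q\equiv\int_JY'\,dx,\qquad \Nu=\frac{L}{L-Q}.
\end{equation}
Conversely, a solution of Eqs.~\ref{scaled} and \ref{mean} with $Q<L$ gives a solution of Eq.~\ref{model}.

A field in azimuthal mode $m\ge1$ is described by a pair $X=(V,W)\in H_0^2(J)\times H_0^1(J)$, extended by zero, through
\begin{equation}\label{mode}
U_r=V\cos m\theta,\qquad U_\theta=-m^{-1}(V+V')\sin m\theta,\qquad \psi=W\cos m\theta .
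\end{equation}
We use the known formula \cite{DKK,DG}
\begin{equation}\label{lambda}
\Lambda(r^\zeta e^{im\theta})=\lambda_m(\zeta)\,r^{\zeta-1}e^{im\theta},\qquad
\lambda_m(\zeta)=2\,\frac{\Gamma(\frac{m+2+\zeta}2)\,\Gamma(\frac{m+1-\zeta}2)}{\Gamma(\frac{m+1+\zeta}2)\,\Gamma(\frac{m-\zeta}2)},
\end{equation}
valid for $-m-2<\Rea\zeta<m+1$. It says that $r\Lambda$ acts on mode $m$ as the multiplier $\lambda_m(\partial)$, with $\partial=d/dx$. Define
\begin{equation}
a_m(\zeta)=[(m-1)^2-\zeta^2][(m+1)^2-\zeta^2],\qquad d_m(\zeta)=m^2-\zeta^2,\qquad \beta=-r^2\partial_r\Lambda\Phi_0 .
\end{equation}
Up to a gradient, the linearized force is $-\mu(\Lambda\psi\,\nabla\Phi_0-\psi\,\nabla\Lambda\Phi_0)$. The linearized steady problem is therefore
\begin{equation}\label{linear}
a_m(\partial)V=m^2\mu\,[\lambda_m(\partial)-\beta]W,\qquad d_m(\partial)W=\beta V\qquad\text{on }J .
\end{equation}
We call $\cR=\mu L^2/4>0$ {\it neutral} for mode $m$ if Eq.~\ref{linear} has a nonzero solution. Mode $m=0$ is never neutral, since its flow is purely azimuthal and unforced. As in Ref.~\cite{DDM}, the threshold $\cR_c$ is the stationary one, that is, the smallest neutral value.

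Away from the edges $\beta\to1$, and Eq.~\ref{linear} has constant coefficients. For $m=2$ it has solutions proportional to $e^{\zeta x}$ when $\mu=F(\zeta)$, where
\begin{equation}\label{F}
F(\zeta)=\frac{(1-\zeta^2)(4-\zeta^2)(9-\zeta^2)}{4\,n(\zeta)},\qquad n=\lambda_2-1 .
\end{equation}
We show in the Appendix that $F$ has a unique maximum on $[0,\frac14]$, at an interior point $s$, and that
\begin{equation}\label{consts}
9<\mu_*\equiv F(s)<9.25,\qquad 5<K\equiv-\tfrac12F''(s)<14.7 .
\end{equation}
The Taylor series of $\ln F$ gives $s\approx0.104$, $\mu_*\approx9.11$ and $K\approx10$, but the proof uses only the stated inequalities.

\medskip\noindent{\bf Theorem.} {\it
(i) For every $\alpha\in(0,1)$, every neutral value exceeds $\mu_*L^2/4$. Those with $m\ne2$ exceed $9.25\,L^2/4$.

There are absolute constants $\alpha_0,c_0,C>0$ such that the following hold for all $\alpha<\alpha_0$ and all $\cP>0$.

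(ii) The only mode that is neutral at $\cR_c$ is $m=2$. It is unique up to rotation and scaling, and
\begin{equation}\label{Rc}
\cR_c=\frac{\mu_*}4L^2+\frac{\pi^2K}4+O(L^{-1}).
\end{equation}

(iii) A branch of steady solutions of Eq.~\ref{model} bifurcates at $\cR_c$. It is analytic in an amplitude $A$ for $|A|\le c_0/(1+\cP^{-1})$, and along it
\begin{equation}\label{branch}
\frac{A^2}{CL}\le\Nu-1\le\frac{CA^2}{L},\qquad
\Bigl|\frac{\cR\,\Nu^2}{\cR_c}-1\Bigr|\le\frac{C(1+\cP^{-1})^2}{L^2}\,(\Nu-1).
\end{equation}
In particular,
\begin{equation}\label{g}
|g+2|\le\frac{C(1+\cP^{-1})^2}{\ln^2\alpha}.
\end{equation}}

\section{\label{discussion}Discussion}

Equation~\ref{g} shows that $g\to-2$ as $\alpha\to0$ for every fixed $\cP$. The value $-2$ refers to the experimental normalization of Eq.~\ref{gdef}. The sign of $\epsilon$ along the branch does not depend on any normalization.

The theorem controls more than the cubic term. When $C(1+\cP^{-1})^2\le L^2$, Eq.~\ref{branch} gives $\cR\le\cR_c/\Nu$ on the whole branch. Steady convection therefore exists throughout an interval below threshold,
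\begin{equation}
\cR_c\Bigl[1-\frac{c_1}{(1+\cP^{-1})^2L}\Bigr]\le\cR<\cR_c ,
\end{equation}
with an absolute constant $c_1>0$. Since $\cR\,\Nu^2$ is proportional to the square of the current, this part of the current-voltage characteristic is nearly horizontal.

The mechanism is visible in the proof. To leading order the critical mode is $r^{s}\sin(\pi x/L)$ and its adjoint is $r^{-s}\sin(\pi x/L)$. Because $s>0$, the flow is concentrated toward the outer electrode, and the convective transport takes place there. The condition for neutrality involves the product of the mode and its adjoint, which is spread over all of $J$. It is thus set by the field in the nearly quiescent part of the film, and that field is fixed by the current. Convection lowers the resistance while the current stays at its critical value, so the voltage must fall.

The selection of a threshold by a saddle point of the dispersion relation is familiar for drifting instabilities in long domains \cite{Kul}, as is the confinement of the mode to one end \cite{TPK}. Abrupt transitions in that setting are analyzed in Ref.~\cite{ADSS}. Here the drift comes from the asymmetry of $\lambda_2(\zeta)$ about $\zeta=0$, and the backward bifurcation comes from the relation between current and voltage in Eq.~\ref{mean}.

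Part (ii) shows that the sequence of CoD2 points studied in Ref.~\cite{DDM} terminates. As $\alpha\to0$ the critical mode settles at two vortex pairs, and there is no competition with $m=1$. If the positive values computed at larger $\alpha$ are accepted, $g$ must change sign in between, either through zero or at a jump.

The result has limitations. We have not made $\alpha_0$ explicit. The confinement just described needs $L\gg1/s\approx10$, which is far beyond laboratory radius ratios, so the theorem does not explain the negative $g$ measured at $\alpha=0.33$. Also, our analysis concerns steady states only. Onset without shear is stationary in experiments and simulations \cite{POF,Tsai}, but we have not excluded an oscillatory instability below $\cR_c$ or examined the stability of the branch.

\section{\label{conclusion}Conclusion}

We have found the stationary threshold, the critical mode and the Landau coefficient of annular electroconvection as $\alpha\to0$, without approximating the electrostatics. The bifurcation is subcritical, as Ref.~\cite{DDM} suggested it might be, and $g$ tends to $-2$ independently of the material parameters. The radius ratio at which $g$ changes sign remains to be located. The one-dimensional form of Eq.~\ref{linear} should be convenient for that purpose.

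\appendix*
\section{Proof of the Theorem}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the real $L^2(dx)$ product and norm, and $\rho(x)$ for the distance to $\{-L,0\}$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $L$, $\cP$, $m$ and $A$.

\subsection{Properties of the symbols}

In polar coordinates, the kernel $1/(2\pi|{\bf r}-{\bf r}'|^3)$ of $\Lambda$ gives, for real $|t|\le1$,
\begin{equation}\label{kernel}
\lambda_m(t+\partial)w=\lambda_m(t)w+{\rm p.v.}\!\int_{\mathbb R}[w(x)-w(x-z)]\,e^{-(t+1/2)z}h_m(z)\,dz ,
\end{equation}
where
\begin{equation}
h_m(z)=\frac1{2\pi}\int_0^{2\pi}\frac{\cos m\theta\,d\theta}{(2\cosh z-2\cos\theta)^{3/2}}
=\sum_{j\ge0}\frac{(\frac32)_j(\frac32)_{j+m}}{j!\,(j+m)!}\,e^{-(2j+m+3/2)|z|}>0 .
\end{equation}
Hence $\lambda_m''(t)=-\int z^2e^{-(t+1/2)z}h_m\,dz<0$ and $\Rea\lambda_m(t+i\xi)\ge\lambda_m(t)$. Also $\lambda_m$ is symmetric about $-\frac12$ and $\lambda_m(0)=m$, so $0<\lambda_m(t)\le m$ on $[0,\frac14]$.

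\medskip\noindent{\bf Lemma 1.} {\it For $m\ge1$, $0\le t\le\frac14$ and real $\xi$,}
\begin{equation}\label{mod}
|\lambda_m(t+i\xi)|^2\le\lambda_m(t)^2\Bigl[1+\frac{\xi^2}{(m-t)^2}\Bigr].
\end{equation}
{\it Proof.} Let $k(p)=\ln(1+\xi^2/4p^2)$ and $\Sigma(p)=\sum_{j\ge0}[k(p+j)-k(p+j+\frac12)]$. Since $k$ is convex on $p>0$, $\Sigma$ is nonincreasing. Take $p=(m-t)/2$. The product formula for $\Gamma$ gives
\[
\ln\Bigl|\frac{\lambda_m(t+i\xi)}{\lambda_m(t)}\Bigr|^2=\Sigma(p)+\Sigma(p+\tfrac12+t)\le\Sigma(p)+\Sigma(p+\tfrac12)=k(p).\qquad\square
\]
Comparing the terms of order $\xi^2$ in Eq.~\ref{mod}, we obtain
\begin{equation}\label{second}
\lambda_m'(t)^2-\lambda_m(t)\lambda_m''(t)\le\lambda_m(t)^2/(m-t)^2 .
\end{equation}

{\it The base charge.} The components of $\nabla\Phi_0=-{\bf 1}_Je^{-x}(\cos\theta,\sin\theta)$ lie in mode 1, and $\Lambda$ commutes with $\nabla$. So $\beta=\lambda_1(\partial-1){\bf 1}_J$. Since $\lambda_1(-1)=1$, Eq.~\ref{kernel} gives
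\[
\beta=1+\delta,\qquad \delta(x)=\int_{x-z\notin J}e^{z/2}h_1(z)\,dz\ge0 .
\]
Thus $\delta\lesssim e^{-2\rho}$ for $\rho\ge1$. Moreover $\rho^2\delta\le|\lambda_1''(-1)|=|\lambda_1''(0)|\le1$ by Eq.~\ref{second}. Hardy's inequality $\|v/\rho\|\le2\|v'\|$ then yields
\begin{equation}\label{hardy}
|\langle\delta v,w\rangle|\le4\|v'\|\,\|w'\|\qquad(v,w\in H_0^1(J)).
\end{equation}

{\it The function $F$.} The product formula also gives
\[
\lambda_1(t)=(1-t)e^{\sigma(t)},\qquad\lambda_2(t)=(2+t)e^{-\sigma(t)},\qquad \sigma(t)=2\sum_{j\ge2}(-1)^j{\rm artanh}\frac tj .
\]
We have $\sigma'(0)=2-2\ln2$. Expanding in powers of $t$ and bounding each higher alternating sum by its first term,
\[
\sigma(\tfrac14)\le\tfrac12(1-\ln2)+2\sum_{k\ge3}\frac{8^{-k}}k<0.155<\ln1.17 .
\]
Hence $n(\frac14)>0.923$. By concavity, $0.92<1-0.31t\le n(t)\le1$ on $[0,\frac14]$, and so
\[
F(t)\le\frac{9(1-t^2)}{1-0.31t}<9.25 .
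\]
Further, $F(0)=9$, $F'(0)=9(3-4\ln2)>0$ and $F(\frac14)<8.94$. Finally,
\[
(\ln F)''=-\sum_{j=1}^3\frac{2(j^2+t^2)}{(j^2-t^2)^2}+\frac{n'^2-nn''}{n^2}.
\]
The sum lies in $[2.72,3.17]$. By Eq.~\ref{second}, the last term lies between $0$ and $1.31/0.92^2<1.55$. So $-3.17\le(\ln F)''\le-1.17$. The maximum is therefore interior and unique, and Eq.~\ref{consts} follows.

We abbreviate $a_*=a_2(s)$, $d_*=d_2(s)$ and $n_*=n(s)$. These satisfy
\begin{equation}\label{star}
a_*d_*=4\mu_*n_*,\qquad a_*\le9,\qquad d_*\ge\tfrac{63}{16},\qquad0.92<n_*\le1 .
\end{equation}

\subsection{The modes $m\ne2$}

We use the energy method with a coupling parameter \cite{Joseph}, together with an exponential weight. Set $X=e^{tx}y$ with $y=(v,w)$, so that all symbols are evaluated at $t+\partial$. Then Eq.~\ref{linear} says that the form
\begin{equation}\label{form}
B_m(y,\tilde y)=\langle a_mv-m^2\mu(\lambda_m-\beta)w,\tilde v\rangle+m^2\mu\gamma_m\langle d_mw-\beta v,\tilde w\rangle
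\end{equation}
vanishes for all $\tilde y$. We choose $\gamma_2=n_*$, and $\gamma_m=1$ for $m\ge3$. Note that
\[
\Rea a_m(t+i\xi)=a_m(t)+(2m^2+2-6t^2)\xi^2+\xi^4,\qquad\Rea d_m(t+i\xi)=d_m(t)+\xi^2 .
\]

{\it The case $m\ge3$.} Let $0\le t\le\frac14$ and $0<\mu\le9.25$. The terms containing $\beta$ cancel in $B_m(y,y)$. Lemma 1 gives $|\lambda_m|^2\le1.2\,\Rea d_m$, so
\[
m^2\mu|\langle\lambda_mw,v\rangle|\le\tfrac12m^2\mu\langle d_mw,w\rangle+0.6\,m^2\mu\|v\|^2 .
\]
Since $0.6\,m^2\mu\le0.62\,m^4$ and $a_m(t)\ge0.77\,m^4$, we obtain
\begin{equation}\label{high}
B_m(y,y)\ge\tfrac16\langle a_mv,v\rangle+\tfrac12m^2\mu\langle d_mw,w\rangle .
\end{equation}
There is thus no neutral mode.

{\it The case $m=1$.} Test the first of Eqs.~\ref{linear} with $v/\mu$ and the second with $w-bv$, where $b>0$. The products $\beta vw$ again cancel, leaving
\[
0=\mu^{-1}\langle a_1v,v\rangle+b\langle\beta v,v\rangle+\langle d_1w,w\rangle-\langle(\lambda_1+bd_1)w,v\rangle .
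\]
As $\beta\ge1$, Plancherel's theorem forces $y=0$ provided that, for all $\xi\neq0$,
\begin{equation}\label{m1}
4\,(b+\mu^{-1}\Rea a_1)\,\Rea d_1>(|\lambda_1|+b|d_1|)^2 .
\end{equation}
Write $u=\xi^2$. For $\mu\le8$ take $t=0$ and $b=1$. The left side is at least $(1+u)(4+2u+u^2/2)$. By Lemma 1 the right side is at most $(1+u)(1+\sqrt{1+u})^2\le(1+u)(4+2u)$.

For $8\le\mu\le9.25$ take $t=\frac14$ and $b=\frac23$. Then $\Rea a_1=-\frac{63}{256}+\frac{29}8u+u^2$, and the left side is at least
\[
(2.54+1.56u+0.43u^2)(\tfrac{15}{16}+u)\ge2.381+4.002u+1.963u^2 .
\]
By Lemma 1 and $\sqrt{25/16+u}\le\frac54+\frac25u$, the right side is at most
\[
(\tfrac9{16}+u)\Bigl(1.17+\tfrac23\sqrt{\tfrac{25}{16}+u}\Bigr)^2\le(\tfrac9{16}+u)(4.02+1.07u)\le2.262+4.622u+1.07u^2 .
\]
The difference $0.119-0.62u+0.893u^2$ has negative discriminant. So Eq.~\ref{m1} holds, and $m=1$ is not neutral for $\mu\le9.25$.

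\subsection{Coercivity for $m=2$}

Now take $m=2$ and $t=s$, and drop the subscript on $a_2$ and $d_2$. Denote the form of Eq.~\ref{form} by $B_\mu$, with $B_*=B_{\mu_*}$. On $H=H_0^2(J)\times H_0^1(J)$ define
\[
D(y)^2=\|v''\|^2+\|v'\|^2+\|w'\|^2,\qquad\eta=v-d_*w,\qquad\|y\|_H^2=D(y)^2+\|\eta\|^2 .
\]
Observe that $|y(x)|\le\sqrt{\rho(x)}\,\|y\|_H$ and $\|y\|\lesssim L\|y\|_H$.

\medskip\noindent{\bf Lemma 2.} {\it The form $B_*$ is bounded and coercive on $H$, uniformly in $L$, and}
\begin{equation}\label{coer}
B_*(y,y)\ge\|v''\|^2+4\|v'\|^2+15\|w'\|^2 .
\end{equation}
{\it Proof.} We have
\[
B_*(y,y)=\langle av,v\rangle+4\mu_*n_*\langle dw,w\rangle-4\mu_*\langle(n+n_*)w,v\rangle+4\mu_*(1-n_*)\langle\delta v,w\rangle .
\]
At $\zeta=s+i\xi$ we have $n+n_*=\lambda_2-(1-n_*)$ and $\Rea\lambda_2\ge\lambda_2(s)=1+n_*$. Together with Lemma 1 and Eq.~\ref{star}, this gives
\[
|n+n_*|^2\le4n_*^2+1.31\xi^2\le4n_*^2(1+3.6\,\xi^2/a_*).
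\]
Using $a_*d_*=4\mu_*n_*$, it follows that
\[
4\mu_*|n+n_*|\,|\hat v||\hat w|\le(a_*+3.6\,\xi^2)|\hat v|^2+4\mu_*n_*d_*|\hat w|^2 .
\]
The first three terms of $B_*(y,y)$ are therefore at least $\|v''\|^2+6\|v'\|^2+33\|w'\|^2$. Since $4\mu_*(1-n_*)<3$, Eq.~\ref{hardy} bounds the last term by $12\|v'\|\|w'\|\le2\|v'\|^2+18\|w'\|^2$. This proves Eq.~\ref{coer}.

Apart from the $\delta$ terms, $B_*$ has the matrix symbol
\[
{\sf B}(\zeta)=\begin{pmatrix}a&-4\mu_*n\\-4\mu_*n_*&4\mu_*n_*d\end{pmatrix}.
\]
For ${\sf e}=(d_*,1)^T$ one finds ${\sf B}(s){\sf e}=0$, ${\sf e}^T{\sf B}(s)=0$ and ${\sf e}^T{\sf B}'(s){\sf e}=4d_*n_*F'(s)=0$. Write $y=\eta\,(1,0)^T+w\,{\sf e}$. For $|\xi|\le1$, the $\eta\eta$ entry of the symbol is then $a_*+O(|\xi|)$, the mixed entries are $O(|\xi|)$, and the $ww$ entry is $O(\xi^2)$. The range $|\xi|\ge1$ and the $\delta$ terms contribute $O(D(y)D(\tilde y))$. Hence
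\[
|B_*(y,\tilde y)-a_*\langle\eta,\tilde\eta\rangle|\lesssim D(y)\|\tilde y\|_H+\|y\|_HD(\tilde y).
\]
This gives boundedness. Combined with $D(y)^2\le B_*(y,y)$, it also gives coercivity. $\square$

\medskip
For $0<\mu\le\mu_*$ and $y\ne0$,
\[
B_\mu(y,y)=\frac\mu{\mu_*}B_*(y,y)+\Bigl(1-\frac\mu{\mu_*}\Bigr)\langle av,v\rangle>0 .
\]
This completes the proof of part (i).

\subsection{The critical mode}

From now on $L$ is large. Put $\kappa=\pi/L$, $S(x)=-\kappa^{-1}\sin\kappa x$, and $\mu=\mu_*+\tau\kappa^2$ with $0\le\tau\le15$. Then $\mu<9.25$, so only $m=2$ can be neutral. We have $B_\mu=B_*-\tau\kappa^2M$, where
\begin{equation}\label{M}
M(y,\tilde y)=4\langle(n-\delta)w,\tilde v\rangle-4n_*\langle dw-\beta v,\tilde w\rangle
=\frac{4n_*}{d_*}\langle v,\tilde v\rangle+O(L\|y\|_H\|\tilde y\|_H).
\end{equation}
The second equality uses $|n(s+i\xi)-n_*|\lesssim|\xi|$, $d(s+\partial)w-v=-\eta-2sw'-w''$ and Eq.~\ref{hardy}. In particular $|M|\lesssim L^2\|y\|_H\|\tilde y\|_H$, so $B_\mu$ is uniformly bounded.

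Let $H^\perp=\{y\in H:\langle v,S\rangle=0\}$. On this space $\kappa^2\|v\|^2\le\frac14\|v'\|^2$, and so
\[
\tau\kappa^2M(y,y)\le3.81\|v'\|^2+O(L^{-1})\|y\|_H^2 .
\]
Since $3.81<4$, Lemma 2 shows that $B_\mu$ is uniformly coercive on $H^\perp$.

Choose a smooth cutoff $\chi$, with bounded derivatives, that vanishes outside $J$ and for $\rho\le1$, and equals $1$ for $\rho\ge2$ in $J$. Define approximate direct and adjoint modes by
\[
y_0=\chi\Bigl(S,\ \frac1{d(s+\partial)}S\Bigr),\qquad
\tilde y_0=\chi\Bigl(S,\ \frac{n(s-\partial)}{n_*\,d(s-\partial)}S\Bigr),
\]
where the multipliers act on $S$ as a sinusoid on the whole line. Both pairs are $O(1+\rho)$ pointwise, have bounded derivatives, and have $H$ norm $O(\sqrt L)$.

If $\chi$ is replaced by $1$ and $\delta$ by $0$, each pair solves the second equation of its system exactly. The residual in the first equation is
\[
\Bigl[\frac{4n}d(F-\mu)\Bigr](s\pm\partial)\,S=\frac{4n_*}{d_*}(K-\tau)\kappa^2S+O(\kappa^2),
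\]
because $F(s\pm i\kappa)=\mu_*+K\kappa^2+O(\kappa^3)$. Restoring $\chi$ and $\delta$ changes the residuals by $O(e^{-\rho})$ pointwise. Indeed, the part removed by the cutoff is smooth, is $O(1+\rho)$, and vanishes where $\rho\ge2$ in $J$, while the kernel in Eq.~\ref{kernel} is $O(e^{-2|z|})$ for $|z|\ge1$ and $\delta\lesssim e^{-2\rho}$ on the support of $\chi$.

The error $O(\kappa^2+e^{-\rho})$ has a bounded integral against $1+\rho$, and hence also against $\sqrt\rho$. Therefore
\begin{equation}\label{resid}
|B_\mu(y_0,y)|+|B_\mu(y,\tilde y_0)|\lesssim\|y\|_H\quad(y\in H^\perp),\qquad
B_\mu(y_0,\tilde y_0)=\frac{2n_*}{d_*}(K-\tau)L+O(1).
\end{equation}

By the Lax-Milgram lemma there is a unique $y_\tau\in H^\perp$ such that $B_\mu(y_0+y_\tau,\cdot)$ vanishes on $H^\perp$. It is continuous in $\tau$ and satisfies $\|y_\tau\|_H\lesssim1$. Each of $y_0$ and $\tilde y_0$ spans a complement of $H^\perp$. So $\mu$ is neutral exactly when
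\[
B_\mu(y_0+y_\tau,\tilde y_0)=\frac{2n_*}{d_*}(K-\tau)L+O(1)
\]
vanishes, and the null space is then one dimensional. This expression changes sign on $[0,15]$, and all its zeros are $K+O(L^{-1})$. Let $\mu_c$ correspond to the smallest zero. Then $\cR_c=\mu_cL^2/4$ satisfies Eq.~\ref{Rc}, which proves part (ii).

Let $y_1=y_0+y_\tau$ be the null vector of $B_c=B_{\mu_c}$. In the same way we find $\tilde y_1\in\tilde y_0+H^\perp$ such that $B_c(\cdot,\tilde y_1)$ vanishes on $H^\perp$. It also vanishes on $y_1$, and hence on all of $H$. By Eq.~\ref{M},
\begin{equation}\label{eig}
\|y_1-y_0\|_H+\|\tilde y_1-\tilde y_0\|_H\lesssim1,\qquad M(y_1,\tilde y_1)\asymp L^3 .
\end{equation}

\subsection{The nonlinear branch}

We use a Lyapunov-Schmidt reduction whose estimates are uniform in $L$. The unknown is a sequence $X=(X_2,X_4,\dots)$ of even modes of the form in Eq.~\ref{mode}, with $Y$ determined by Eq.~\ref{mean}. By symmetry, the odd modes, the modes of opposite parity in $\theta$, and the mean azimuthal flow are not forced.

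{\it Norms.} For a pair in mode $m$, write $e^{-tx}X_m=(v,w)$ and define
\[
|X_m|_t^2=m^{-2}\|v''\|^2+\|v'\|^2+m^2\|v\|^2+\|w'\|^2+m^2\|w\|^2 .
\]
Fix $t=3s/4$ and let $\|X\|=\sum_m|X_m|_t$. The point of this choice is that $t<s<2t$. Since $x\le0$ and $|y(x)|\le\sqrt{|x|}\,\|y\|_H$, in mode 2 we have
\begin{equation}\label{embed}
|e^{sx}y|_t+|e^{-sx}y|_{-2t}\lesssim\|y\|_H,\qquad|e^{sx}y_1|_t+|e^{-sx}\tilde y_1|_{-2t}\lesssim1 .
\end{equation}
The second bound uses Eq.~\ref{eig} and the linear growth of $y_0$ and $\tilde y_0$.

{\it Nonlinear terms.} Put $\Theta=Y+\psi$. Testing Eq.~\ref{scaled} against a field $(\tilde{\bf U},\tilde\psi)$ in mode $m$, with amplitudes $\tilde X$, gives $B_m=N_m$, where
\begin{equation}
N_m(\tilde X)=-\frac{m^2}\pi\int_\Omega\bigl[\mu\,\Lambda\Theta\,\nabla\Theta\cdot\tilde{\bf U}+\omega({\bf U}\cdot\nabla{\bf U})\cdot\tilde{\bf U}-\mu\gamma_m\Lambda\Theta\,{\bf U}\cdot\nabla\tilde\psi\bigr]\,r^2dx\,d\theta .
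\end{equation}
In $B_m$ we use the weight $s$ for $m=2$ and the weight $t$ for $m\ge4$. A test pair $\tilde y$ then corresponds to $\tilde X=e^{-sx}\tilde y$ or $e^{-tx}\tilde y$, respectively.

Stein's theorem \cite{Stein} states that the Riesz transforms are bounded on $L^2({\mathbb R}^2,r^{-2t}d^2r)$ for $|t|<1$. Hence $\|r^{-t}\Lambda\Theta\|_{L^2}\lesssim\|r^{-t}\nabla\Theta\|_{L^2}$. For a single mode, $|X_m|_t$ thus controls $e^{-tx}{\bf U}$ in $L^\infty$, and $e^{-tx}r(\nabla{\bf U},\nabla\psi,\Lambda\psi)$ in $L^2(dx\,d\theta)$, uniformly in $m$. It follows that
\[
\|e^{-tx}Y'\|+|Q|\lesssim\|X\|^2 .
\]
Each term of $N_m$ is a product of two $L^2$ factors and one $L^\infty$ factor, with an extra factor $r\le1$ in the inertial term. Modes $m'$ and $m''$ force only the modes $|m'\pm m''|$. Let $\|N_m\|$ be the norm dual to $|\cdot|_{-2t}$. For bounded $\|X\|$ we obtain
\begin{equation}\label{N}
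\sum_mm^{-2}\|N_m\|\lesssim(1+\omega)\|X\|^2,\qquad
\|N_2\|\lesssim(1+\omega)\|X\|\Bigl(\|X\|^2+\sum_{m\ge4}|X_m|_t\Bigr).
\end{equation}
The second bound holds because the quadratic interaction of mode 2 with itself has no component in mode 2. Since $N_m$ is polynomial in $X$ and $\mu$, the corresponding Lipschitz bounds hold as well.

For $m\ge4$ and $9\le\mu\le9.25$, Eqs.~\ref{hardy} and \ref{high} show that $m^{-2}B_m$ is uniformly bounded and coercive in $|\cdot|_0$. As $|\tilde X|_{-2t}\lesssim|\tilde X|_{-t}$, the solution of $B_m=N_m$ obeys $|X_m|_t\lesssim m^{-2}\|N_m\|$. It depends analytically on $\mu$, with a uniform Lipschitz bound.

{\it Fixed point.} Set
\[
X_2=Ae^{sx}(y_1+y),\quad y\in H^\perp,\qquad X_m=Ae^{tx}y_m\quad(m\ge4),\qquad\mu=\mu_c+\nu L^{-3}.
\]
Since $\tilde y_1$ and $H^\perp$ span $H$, the equations are equivalent, for $A\neq0$, to
\begin{align}
B_c(y,\tilde y)&=\nu L^{-3}M(y_1+y,\tilde y)+A^{-1}N_2(e^{-sx}\tilde y)&&(\tilde y\in H^\perp),\label{e1}\\
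\nu L^{-3}M(y_1,\tilde y_1)&=-\nu L^{-3}M(y,\tilde y_1)-A^{-1}N_2(e^{-sx}\tilde y_1),\label{e2}\\
B_m(y_m,\tilde y)&=A^{-1}N_m(e^{-tx}\tilde y)&&(m\ge4).\label{e3}
\end{align}
The left sides are uniformly invertible, by coercivity and Eq.~\ref{eig}. Inverting them defines a map of $\Xi=(y,\nu,y_4,y_6,\dots)$, which we measure by $\|\Xi\|=\|y\|_H+|\nu|+\sum_m|y_m|_0$.

Consider the ball $\|\Xi\|\le1$, with $|A|\le1$. There $\|X\|\lesssim|A|$ by Eq.~\ref{embed}. The terms containing $M$ on the right have Lipschitz constant $O(L^{-1/2})$, since $|M|\lesssim L^2\|\cdot\|_H\|\cdot\|_H$ and $y_1,\tilde y_1$ have norm $O(\sqrt L)$. By Eqs.~\ref{embed} and \ref{N}, the terms containing $N_m$ have size and Lipschitz constant $O((1+\omega)|A|)$.

The map is therefore a contraction of the ball when $L$ is large and $(1+\omega)|A|$ is below an absolute constant. Its fixed point is analytic in $A$, and $\|\Xi\|\lesssim(1+\omega)|A|$. Inserting this into the second bound of Eq.~\ref{N} and then into Eq.~\ref{e2} gives $|\nu|\lesssim(1+\omega)^2A^2$, that is,
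\begin{equation}\label{mu}
|\mu-\mu_c|\lesssim(1+\omega)^2A^2L^{-3}.
\end{equation}

{\it The current.} Write $(V_1,W_1)=e^{sx}y_1$. Since $Q$ is a bounded quadratic form in $X$,
\[
Q=A^2[Q_1+O((1+\omega)|A|)],\qquad Q_1=\tfrac12\langle\lambda_2(\partial)W_1,V_1\rangle\lesssim1 .
\]
Test Eqs.~\ref{linear} with $V_1$ and $4\mu_cW_1$ and add. This gives
\[
8\mu_cQ_1=\langle a(\partial)V_1,V_1\rangle+4\mu_c\langle d(\partial)W_1,W_1\rangle\ge9\|V_1\|^2 .
\]
By Eq.~\ref{eig}, the first component of $y_1$ is $\chi S+O(\sqrt{|x|})$, and $S\ge2|x|/\pi$ for $-L/2\le x\le0$. It therefore exceeds $1$ on some unit interval that is independent of $L$. Hence $\|V_1\|\gtrsim1$ and $Q_1\asymp1$.

After decreasing the bound on $(1+\omega)|A|$ if necessary, we have $Q\asymp A^2$. By Eq.~\ref{mean}, $\Nu-1\asymp A^2/L$. By Eq.~\ref{scale}, $\cR\,\Nu^2/\cR_c=\mu/\mu_c$, and $\omega\le\cP^{-1}$ for $\alpha\le\frac12$. Equation~\ref{mu} now gives Eq.~\ref{branch}.

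Finally, $\epsilon$ and $\Nu-1$ are analytic in $A$, the first is $O(A^2)$, and the second vanishes to exactly second order. So the limit in Eq.~\ref{gdef} exists. Since
\[
\epsilon=\frac{\mu}{\mu_c}\,\Nu^{-2}-1=-2(\Nu-1)+\Bigl(\frac\mu{\mu_c}-1\Bigr)+O(A^4),
\]
Eq.~\ref{g} follows. $\square$

\end{document}
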